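\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\MM}{\mathcal{M}_{1,1}^{4,3}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}

\begin{document}

\title{Surfaces with $p_g=q=1$, $K^2=4$ and Genus 3 Albanese Fibration
as Quadruple Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ling's theorem on the moduli space $\MM$ of minimal
surfaces with $p_g=q=1$, $K^2=4$ and Albanese fibres of genus 3. Whenever the
direct image of the canonical sheaf under the Albanese map decomposes, duality
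for a finite morphism yields two equations for the canonical model. It follows
that these surfaces form exactly two connected components of $\MM$, both
irreducible, of dimensions 5 and 4.
\end{abstract}

\section{Introduction}

Let $S$ be a minimal surface of general type with $p_g=q=1$. Its Albanese map
$f:S\to B$ is a fibration over an elliptic curve. Both $K^2$ and the genus $g$
of the fibres are constant on connected components of the Gieseker moduli
space, so the classification proceeds one pair $(K^2,g)$ at a time.

For $K^2=2$ it is due to Catanese \cite{Cat81} and Horikawa \cite{Hor81}, and
for $K^2=3$ to Catanese--Ciliberto \cite{CC91,CC93} and Catanese--Pignatelli
\cite{CP06}. For $K^2=4$, $g=2$, eight components were described by Pignatelli
\cite{Pig09}.

The moduli space $\MM$ of surfaces with $K^2=4$, $g=3$ was studied by Ling
\cite{Ling}. Here the index $\iota$ of the paracanonical system is 2 or 3, and
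$\iota=2$ means that $f_*\omega_S$ is decomposable. Following Ling, we say that
$S$ is of \emph{type $I$} if $\iota=2$ and the general Albanese fibre is
hyperelliptic, and we write $\mathcal{M}_I\subset\MM$ for the corresponding
locus. We prove the following statement.

\begin{theorem}\label{main}
The locus $\iota=2$ is the union of two connected components $\mathcal{N}_1$
and $\mathcal{N}_2$ of $\MM$. They are irreducible, of dimensions 5 and 4. The
set $\mathcal{M}_I$ is the disjoint union of two irreducible subsets
$\mathcal{M}_{I_1}\subset\mathcal{N}_1$ and
$\mathcal{M}_{I_2}\subset\mathcal{N}_2$, of dimensions 4 and 3. A general
surface in either component has nonhyperelliptic general Albanese fibre.
\end{theorem}

This contains \cite[Theorem 1.1]{Ling}. It adds that the two irreducible
components found there are connected components, and that they contain every
surface with $\iota=2$.

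The proof in \cite{Ling} shows that all Albanese fibres are 2-connected,
applies Murakami's structure theorem for hyperelliptic fibrations of genus 3,
and converts the result into a bidouble cover of the symmetric product
$B^{(2)}$. It then computes $h^1(T_S)$, for each of the two types, to see that
the natural deformations of these covers (in the sense of Catanese
\cite{Cat84}) are dense in a component. We need none of these steps. We show
directly that \emph{every} surface with $\iota=2$, hyperelliptic or not, has a
canonical model of the form
\[
z^2=a+bw,\qquad w^2=c
\]
over $B^{(2)}$. The theorem is then a count of parameters.

These equations are those of Ling's natural deformations
\cite[\S\S4.2, 5.2]{Ling}; our contribution is their derivation for an
arbitrary surface with $\iota=2$. Proposition \ref{finite} adapts the
connectedness argument applied to nonhyperelliptic fibres in the proof of
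\cite[Lemma 2.3]{Ling}. The use of duality to study Gorenstein covers is
classical, see Casnati--Ekedahl \cite{CE96}. Lemma \ref{open} is a variant of
the topological invariance of $\iota$ proved in \cite{CC91}. Two later papers
are related, although we do not use them. Ling \cite{Ling4} describes the
analogous nonhyperelliptic fibrations of genus 4 as complete intersections,
by means of the relative canonical algebra. Ling and L\"u \cite[\S3.1]{LL}
deduce from the classification of surfaces on the Severi line that a
nonhyperelliptic Albanese fibration with $q=1$, $K^2=4\chi$ and nonample
$f_*\omega_S$ is a double cover of a genus 1 fibration. In our equations such
a fibration is given by $w^2=c$.

\vspace{2ex}
In section 2 we collect some facts about $B^{(2)}$ and show that the canonical
model is a flat quadruple cover of it.

In section 3 we find the equations of this cover.

In section 4 we count moduli, for both types at once, and prove Theorem
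\ref{main}.

\vspace{2ex}
\noindent\textbf{Notation and conventions.}
The ground field is $\mathbb{C}$. The letter $S$ stands for a minimal surface
of general type with $p_g=q=1$, $K^2=4$, $g=3$, and $S'$ for its canonical
model. The Albanese map of either is called $f$, a general fibre is $F$, and
$V_1=f_*\omega_S$. Thus $KF=4$. Tensor products of line bundles are often
written multiplicatively, and line bundles on $B$ keep their names when pulled
back. RDP means rational double point.

We use the following standard results.
\begin{itemize}
\item[(A)] If $f$ is a genus $g$ fibration of a smooth projective surface over
an elliptic curve $B$, then $f_*\omega$ is a bundle of rank $g$ and degree
$\chi(\OO)$ with no quotient of negative degree, and $R^1f_*\omega\cong\OO_B$
(\cite{Fuj78}, \cite[Chap.~III]{BHPV}). Hence $q=1+h^1(f_*\omega)$, and the
formation of $f_*\omega$ commutes with restriction to every fibre. Contracting
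$(-2)$-curves does not change these direct images, so the same holds on a
canonical model.

\item[(B)] An indecomposable bundle $E$ of degree 1 on an elliptic curve is
stable, is determined by its rank and determinant, and has $h^0=1$, $h^1=0$.
If its rank is 2, then $S^2E\cong\det E\otimes(P_1\oplus P_2\oplus P_3)$,
where the $P_i$ are the three line bundles of order 2 \cite{Ati57}.

\item[(C)] If a canonical divisor of a minimal surface of general type is the
sum of nonzero effective divisors $M$ and $Z$, then $MZ\geq2$ \cite{Bom73}.

\item[(D)] Canonical models have a coarse moduli space \cite{Gie77}. Minimal
surfaces in the same connected component are diffeomorphic, and having at most
RDP's is an open condition in a flat projective family of surfaces (see
\cite{Cat13}).
\end{itemize}

\section{The surface $B^{(2)}$ and the paracanonical map}

\subsection{Linear systems on $B^{(2)}$}

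Let $(B,0)$ be an elliptic curve and let $E$ be the indecomposable bundle of
rank 2 with $\det E=\OO_B(0)$. Let $p:X=\mathbb{P}(E)\to B$ be the associated
ruled surface, which is isomorphic to $B^{(2)}$. Let $D$ be the tautological
divisor, so that $p_*\OO_X(D)=E$. Then $D$ is ample \cite[V.2.21]{Hart77}, and
\[
\omega_X=\OO_X(-2D)\otimes\det E,\qquad D^2=1,\qquad K_XD=-1,\qquad K_X^2=0.
\]
From (B) and $S^2(S^2E)\cong S^4E\oplus(\det E)^2$ we obtain
\begin{equation}\label{anti}
p_*\omega_X^{-1}=P_1\oplus P_2\oplus P_3,\qquad
p_*\omega_X^{-2}=\OO_B^{\oplus2}\oplus P_1\oplus P_2\oplus P_3 .
\end{equation}
Given a line bundle $N$ of degree 0 on $B$, put
\[
L_1=\OO_X(D)\otimes N^{-1},\qquad L_2=\omega_X^{-1}\otimes N .
\]
Then $L_i$ has degree $i$ on the fibres of $p$, and $\omega_XL_1L_2=\OO_X(D)$.

\begin{lemma}\label{systems}
(i) $h^0(L_1^2)=3$ and $h^0(L_1^2L_2^{-1})=1$. Moreover $h^0(L_2^2)$ is 2 if
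$N^2$ is trivial, 1 if $N^2$ has order 2, and 0 otherwise.

(ii) $H^0(L_2^kL_1^{-1})=0$ for all $k$.

(iii) If $N^4\cong\OO_B$, then general sections of $L_1^2$ and $L_2^2$ vanish
on smooth curves which meet transversally.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{anti}, because
\[
L_1^2=\omega_X^{-1}\otimes\det E\otimes N^{-2},\qquad
L_1^2L_2^{-1}=\det E\otimes N^{-3},\qquad L_2^2=\omega_X^{-2}\otimes N^2 .
\]

Let $s_i$ generate $H^0(\omega_X^{-1}P_i)$. By \eqref{anti}, on each fibre of
$p$ the $s_i$ are a basis of the binary quadratic forms. The discriminant is a
nondegenerate $\OO_B$-valued quadratic form on $S^2E\otimes(\det E)^{-1}$, and
this basis is orthogonal for it, since $\Hom(P_iP_j,\OO_B)=0$ for $i\neq j$.
So in suitable coordinates on the fibre $s_i=xy$, and then
$s_j=\alpha x^2+\beta y^2$ with $\alpha\beta\neq0$ for $j\neq i$. Therefore the
three curves $\{s_i=0\}$ are smooth and pairwise disjoint. In particular
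$-K_X$ is nef. Its intersection number with $L_2^kL_1^{-1}$ is $-1$, which
proves (ii).

If $N^2$ is trivial, then $|L_2^2|$ is the base point free pencil spanned by
$s_1^2$ and $s_2^2$. If $N^2=P_3$, say, its only member is the smooth curve
$\{s_1s_2=0\}$. Finally, $L_1^2$ has the sections $\theta_is_i$, where
$\theta_i$ generates $H^0(B,\det E\otimes N^{-2}P_i)$. The zeros of the
$\theta_i$ are three distinct points of $B$. Hence at any point of $X$ at most
one $\theta_i$ and at most one $s_i$ vanishes, and $|L_1^2|$ is base point
free. Now (iii) follows from Bertini's theorem.
\end{proof}

\subsection{The paracanonical map}

By (A), exactly one indecomposable summand $E$ of $V_1$ has degree 1, and the
others have degree 0. The others have no sections, as $h^0(E)=1=p_g$. The index
of the paracanonical system is $\iota=\rank E$ \cite[Theorem 2.3]{CC91}. We use
$\iota$ only through this equality, which the reader may take as its
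definition.

An effective divisor $Z$ on $S$ with $KZ=0$ consists of $(-2)$-curves, and
these lie in fibres of $f$. Thus
\begin{equation}\label{vertical}
Z\geq0,\quad KZ=0\quad\Longrightarrow\quad FZ=0 .
\end{equation}
This already excludes $\iota=1$, a special case of \cite{BZ00}. Indeed, if $E$
were a line bundle, then $K$ would be numerically equivalent to $F+Z$ with
$Z\geq0$, and we would have $KZ=0$ and $FZ=4$.

When $\iota=2$ we have
\[
V_1=E\oplus N,\qquad \deg N=0,\qquad N\not\cong\OO_B .
\]
By stability $E$ has no nonzero map to a line bundle of degree 0, so the
subbundle $E$ and the quotient $N$ are determined by $S$. We choose the origin
of $B$ so that $\det E=\OO_B(0)$, and use the notation of section 2.1.

\begin{pro}\label{finite}
If $\iota=2$, the evaluation map $f^*E\to\omega_S$ is surjective. It induces a
finite flat morphism $h:S'\to X$ of degree 4 with $\omega_{S'}=h^*\OO_X(D)$.
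\end{pro}

\begin{proof}
Let $Z$ be the divisorial part of the zero scheme of the evaluation map, and
put $M=K-Z$. The induced section of $f^*E^\vee\otimes\OO_S(M)$ has a finite
zero scheme, of length
\[
\ell=c_2\bigl(f^*E^\vee\otimes\OO_S(M)\bigr)=M^2-MF .
\]
We may take $M$ effective, since $h^0(E)=1$. Also $MF\geq2$, since $M|_F$ has
two independent sections. Now
\begin{equation}\label{four}
4=K^2=M^2+MZ+KZ=\ell+MF+MZ+KZ .
\end{equation}
Suppose $Z\neq0$. Then $MZ\geq2$ by (C), so \eqref{four} forces $KZ=0$. By
\eqref{vertical} we get $MF=4$, which contradicts \eqref{four}. Hence $Z=0$,
$MF=4$ and $\ell=0$, and the evaluation map is surjective.

The resulting morphism $S\to X$ pulls back the ample divisor $D$ to $K$. It
therefore factors through a finite morphism $h:S'\to X$ of degree $K^2/D^2=4$.
This is flat because $S'$ is Cohen--Macaulay and $X$ is smooth.
\end{proof}

\section{A structure theorem for surfaces with $\iota=2$}

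\subsection{Quadruple covers of $B^{(2)}$}

Fix $(B,0,N)$ as in section 2.1. For
\[
(a,b,c)\in W:=H^0(L_1^2)\oplus H^0(L_1^2L_2^{-1})\oplus H^0(L_2^2),
\]
let $Y=Y(a,b,c)$ be the subscheme of the total space of $L_1\oplus L_2$, with
fibre coordinates $z,w$, defined by
\begin{equation}\label{equations}
z^2=a+bw,\qquad w^2=c .
\end{equation}
The projection $h:Y\to X$ is a composite of two flat double covers, and the
basis $1,z,w,zw$ gives
\begin{equation}\label{split}
h_*\OO_Y=\OO_X\oplus L_1^{-1}\oplus L_2^{-1}\oplus(L_1L_2)^{-1}.
\end{equation}

\begin{pro}\label{construction}
Let $N$ have order 2 or 4, and suppose that $Y$ has at most RDP's. Then $Y$ is
the canonical model of a surface with $p_g=q=1$, $K^2=4$, $g=3$. Its Albanese
map is $f=p\circ h$, we have $V_1=E\oplus N$, and $h$ is the morphism of
Proposition \ref{finite}. The general fibre of $f$ is hyperelliptic if and only
if $b=0$.
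\end{pro}

\begin{proof}
The summands in \eqref{split} have degrees $0,-1,-2,-3$ on the fibres of $p$.
So $f_*\OO_Y=\OO_B$, and $f$ has connected fibres. By adjunction
$\omega_Y=h^*(\omega_XL_1L_2)=h^*\OO_X(D)$. This is ample with
self-intersection 4, and \eqref{split} gives
$f_*\omega_Y=p_*\OO_X(D)\oplus N=E\oplus N$. By (A) and (B) we get $g=3$ and
$p_g=q=1$. Hence $f$ is the Albanese map, and $h$ is defined by
$f^*E\to\omega_Y$.

Let $x,y$ be homogeneous coordinates on a general fibre of $p$. The canonical
map of the curve lying over it is $(x:y:z)$. If $b=0$, the image is the conic
$z^2=a(x,y)$, so the curve is hyperelliptic. Otherwise $b$ is a nonzero
constant on this fibre and $w=(z^2-a)/b$, so the canonical map is birational.
\end{proof}

\subsection{The equations of the canonical model}

We now prove the converse.

\begin{theorem}\label{structure}
If $\iota=2$, then $N$ has order 2 or 4, and $S'\cong Y(a,b,c)$ for some
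$(a,b,c)\in W$.
\end{theorem}

Let $h$ be as in Proposition \ref{finite}, and let $\A=h_*\OO_{S'}$, a locally
free $\OO_X$-algebra of rank 4. Duality for a finite morphism
\cite[III, Ex.~6.10 and 7.2]{Hart77} is an isomorphism of $\A$-modules
$h_*\omega_{S'}\cong\mathcal{H}om_{\OO_X}(\A,\omega_X)$. As
$h_*\omega_{S'}=\A(D)$, it provides an $\OO_X$-linear map
\[
\lambda:\A\longrightarrow\omega_X(-D)=(L_1L_2)^{-1}
\]
such that the pairing $(u,v)\mapsto\lambda(uv)$ is perfect.

The inclusion $N\subset V_1$ is a section $z\in H^0(\A\otimes L_1)$. Then
$\lambda(z^k)$ is a section of a line bundle of degree $k-3$ on the fibres of
$p$. Hence
\begin{equation}\label{isotropic}
\lambda(1)=\lambda(z)=\lambda(z^2)=0 .
\end{equation}
The next two lemmas produce the second coordinate $w$.

\begin{lemma}\label{z}
The elements $1,z$ are linearly independent in every fibre of $\A$.
\end{lemma}

\begin{proof}
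The sheaf $\mathcal{Q}=\A/\OO_X$ is locally free. Let
$\Gamma=p^{-1}(t)\cong\mathbb{P}^1$ be any fibre of $p$. By (A), applied on
$S'$, we have $H^0(\A(D)|_\Gamma)=E_t\oplus N_t$, where
$E_t=H^0(\OO_\Gamma(1))$. Since $H^1(\OO_\Gamma(1))=0$, the space
$H^0(\mathcal{Q}(D)|_\Gamma)$ is one-dimensional, spanned by the image of $z$.
This section has no zero. Otherwise we could divide it by one linear form and
multiply it by another, and obtain a second, independent section.
\end{proof}

\begin{lemma}\label{w}
There is a section $w\in H^0(\A\otimes L_2)$ with
\begin{equation}\label{normal}
\lambda(w)=0,\qquad\lambda(zw)=1,\qquad\lambda(w^2)=0,\qquad\lambda(zw^2)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Trivialize $L_1$ and $L_2$ on an affine open set. By Lemma \ref{z} and the
perfectness of the pairing, the map $u\mapsto(\lambda(u),\lambda(zu))$ from
$\A$ to $\OO_X^{\oplus2}$ is surjective. Its kernel is a subbundle of rank 2,
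which has the basis $1,z$ by \eqref{isotropic} and Lemma \ref{z}. So the first
two equations have a solution $w_0$, and their general solution is
$w=w_0+\alpha+\beta z$ with $\alpha,\beta\in\OO_X$. For such $w$,
\begin{align*}
\lambda(w^2)&=\lambda(w_0^2)+2\beta,\\
\lambda(zw^2)&=\lambda(zw_0^2)+2\beta\lambda(z^2w_0)+\beta^2\lambda(z^3)+2\alpha .
\end{align*}
Thus the third equation determines $\beta$, and the fourth then determines
$\alpha$. So \eqref{normal} has a unique local solution.

A change of trivializations multiplies $z$ by $u_1$ and $\lambda$ by
$(u_1u_2)^{-1}$, where $u_i$ is the transition function of $L_i$. By uniqueness
it multiplies $w$ by $u_2$. Hence the local solutions glue to a section of
$\A\otimes L_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
By \eqref{isotropic} and \eqref{normal}, the Gram matrix of $1,z,w,zw$ has the
form
\[
\begin{pmatrix}0&0&0&1\\0&0&1&*\\0&1&0&0\\1&*&0&*\end{pmatrix}.
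\]
It is invertible, so these elements are a basis of $\A$ at every point. As
$z^2$ is orthogonal to $1$, and $w^2$ is orthogonal to $1$ and $z$, the first
two rows show that
\[
z^2=a+ez+bw,\qquad w^2=c+dz,
\]
with $(a,b,c)\in W$, $e\in H^0(L_1)$ and $d\in H^0(L_2^2L_1^{-1})$. Lemma
\ref{systems}(ii) gives $d=0$. Replacing $z$ by $z-e/2$, we may assume $e=0$,
and $1,z,w,zw$ is still a basis. Hence $S'\cong Y(a,b,c)$.

Since $S'$ is reduced, $c\neq0$. So $N^4\cong\OO_B$ by Lemma \ref{systems}(i),
and we already know that $N$ is nontrivial.
\end{proof}

\section{Surfaces of type $I_1$ and $I_2$}

\begin{defn}
For $j=1,2$, let $\mathcal{N}_j\subset\MM$ be the locus where $\iota=2$ and $N$
has order $2^j$. Put $\mathcal{M}_{I_j}=\mathcal{M}_I\cap\mathcal{N}_j$.
\end{defn}

The sets $\mathcal{M}_{I_j}$ are the ones so denoted in \cite{Ling}.

\begin{lemma}\label{open}
Each $\mathcal{N}_j$ is open and closed in $\MM$.
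\end{lemma}

\begin{proof}
For any $S$, let $S_n\to S$ be the pull-back of the multiplication map
$[n]:B\to B$. This is the \'etale cover defined by
\[
\pi_1(S)\longrightarrow
\bigl(H_1(S,\mathbb{Z})/\mathrm{torsion}\bigr)\otimes\mathbb{Z}/n .
\]
So $q(S_n)=b_1(S_n)/2$ is a topological invariant of $S$, and by (D) it is
constant on connected components of $\MM$. By (A),
\[
q(S_n)=1+h^1([n]^*V_1)=1+\sum_{P^n\cong\OO_B}h^1(V_1\otimes P).
\]
By (B), this equals 2 if $\iota=2$ and $N^n\cong\OO_B$, and 1 otherwise. Hence
$\mathcal{N}_1$ is defined by $q(S_2)=2$, and $\mathcal{N}_2$ by $q(S_2)=1$,
$q(S_4)=2$.
\end{proof}

Rescaling $z$ and $w$ in \eqref{equations} gives an action of
$G=(\mathbb{C}^*)^2$ on $W$, namely
\[
(\alpha,\beta)\cdot(a,b,c)=(\alpha^2a,\ \alpha^2\beta^{-1}b,\ \beta^2c).
\]

\begin{lemma}\label{orbits}
Fix $(B,0,N)$ with $N$ of order 2 or 4. Two surfaces $Y(a,b,c)$ and
$Y(a',b',c')$ with at most RDP's are isomorphic over $B$ if and only if the two
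triples lie in the same $G$-orbit. Such an orbit has dimension 2.
\end{lemma}

\begin{proof}
Triples in one orbit clearly give isomorphic surfaces. Conversely, an
isomorphism over $B$ induces an automorphism of $E\oplus N$. It preserves $E$
and acts on it by a scalar, because $E$ is stable. So the isomorphism is one
over $X$, and we use it to identify the two surfaces. By \eqref{split} and
Lemma \ref{systems}(ii), their coordinates are related by
\[
z'=\alpha z+e,\qquad w'=\beta w+m,
\]
with $\alpha,\beta\in\mathbb{C}$, $e\in H^0(L_1)$ and $m\in H^0(L_2)$. Here
$\alpha\beta\neq0$, as $1,z',w'$ are independent. The coefficient of $w$ in the
equation $w'^2=c'$ gives $m=0$. The coefficient of $z$ in $z'^2=a'+b'w'$ gives
$e=0$. Hence $(a',b',c')=(\alpha,\beta)\cdot(a,b,c)$.

Since $Y(a,b,c)$ is reduced, $c\neq0$ and $(a,b)\neq(0,0)$. So the stabilizer
of $(a,b,c)$ is finite.
\end{proof}

\begin{pro}\label{dimension}
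The sets $\mathcal{N}_j$ and $\mathcal{M}_{I_j}$ are irreducible, of dimensions
$6-j$ and $5-j$.
\end{pro}

\begin{proof}
Let $T$ be the modular curve parametrizing elliptic curves $(B,0)$ with a point
$\tau$ of order 4. It is irreducible and carries a universal curve. Take
$N=\OO_B(\tau-0)^{2}$ if $j=1$, and $N=\OO_B(\tau-0)$ if $j=2$. Every
$(B,0,N)$ with $N$ of order $2^j$ occurs in this way. The bundles $E$ are the
nonsplit extensions of $\OO_B(0)$ by $\OO_B$, so the universal extension puts
them in a family over $T$.

By Lemma \ref{systems}(i), the spaces $W$ have constant dimension
$3+1+(3-j)$. Hence they form a vector bundle over $T$, whose total space is
irreducible of dimension $8-j$. Over it, \eqref{equations} defines a flat
projective family of surfaces. Let $U$ be the open set where the surface has at
most RDP's, and let $U_0$ be its intersection with the subbundle $\{b=0\}$,
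which has corank 1. By Lemma \ref{systems}(iii), $Y(a,0,c)$ is smooth for
general $a$ and $c$. So $U$ and $U_0$ are nonempty and irreducible, of
dimensions $8-j$ and $7-j$.

Let $\mu:U\to\MM$ be the classifying morphism. By Proposition
\ref{construction} and Theorem \ref{structure},
\[
\mu(U)=\mathcal{N}_j,\qquad \mu^{-1}(\mathcal{M}_{I_j})=U_0 .
\]
It remains to see that the nonempty fibres of $\mu$ have dimension 2.

Fix $S$ in $\mathcal{N}_j$, with Albanese curve $B$. An isomorphism from $S'$
to a member of the family lying over $t\in T$ induces an isomorphism
$\phi:B\to B_t$. This preserves the origins, since they are determined by
$\det E$. There are only finitely many such pairs $(t,\phi)$, and two members
giving the same pair are isomorphic over $B_t$. By Lemma \ref{orbits}, the
fibre of $\mu$ over $S$ is therefore a finite union of orbits of dimension 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
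By Theorem \ref{structure}, the locus $\iota=2$ is the disjoint union of
$\mathcal{N}_1$ and $\mathcal{N}_2$. Hence $\mathcal{M}_I$ is the disjoint
union of $\mathcal{M}_{I_1}$ and $\mathcal{M}_{I_2}$. Proposition
\ref{dimension} gives the irreducibility and the dimensions of these four sets.
By Lemma \ref{open}, each $\mathcal{N}_j$ is then both a connected component
and an irreducible component of $\MM$. Finally
$\dim\mathcal{M}_{I_j}<\dim\mathcal{N}_j$, so a general surface in
$\mathcal{N}_j$ has nonhyperelliptic general Albanese fibre.
\end{proof}

\end{document}
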